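\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amscd}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\fH{\mathfrak{H}}
\def\hT{\widehat{T}}
\def\hU{\widehat{U}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Virtual classes for $(\CC^*)^n$-equivariant morphisms]
{Virtual classes for $(\CC^*)^n$-equivariant morphisms: short constructions and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

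\begin{abstract}
Let $(\CC^*)^n$ act on a smooth projective variety $X$. A theorem of A.~Musta\c{t}\u{a} equips the moduli space of equivariant morphisms from stable toric varieties to $X$ with a canonical, deformation invariant class of dimension $\dim X-n$. We show that this theorem is false for $n\geq 2$, and that no other class counting the generic orbits with multiplicity one is deformation invariant. We give short proofs of corrected statements. The moduli space is always a closed substack of an inverse limit of GIT quotients and flips. An invariant class exists when the chambers form a tree, as for $n=1$, and also when the equivariant deformations are unobstructed.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{alex} and \cite{AB}, V.~Alexeev and M.~Brion constructed moduli spaces $\cM$ of finite equivariant morphisms from stable toric varieties to a projective variety $X$ with an action of $T=(\CC^*)^n$. Such a space compactifies the space of generic orbits, of dimension $d=\dim X-n$, but it can have many other components. For smooth $X$, A.~Musta\c{t}\u{a} \cite{mus} proposed a virtual fundamental class for it. Let $G$ be the graph of chambers and walls of the moment polytope, and let $M_G$ be the inverse limit of the corresponding quotient stacks and flips. The main result of \cite{mus} consists of three assertions:
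\begin{enumerate}
\item[(i)] $\cM$ is naturally isomorphic to $M_G$;
\item[(ii)] a class $v_\Upsilon\in A_d(M_G)$, built from a maximal tree $\Upsilon\subset G$, does not depend on $\Upsilon$ (Theorem 4.2 there);
\item[(iii)] this class is invariant under equivariant deformations of $X$.
\end{enumerate}
All our references to \cite{mus} are to its arXiv text.

Our goal was a simpler proof of this result. \emph{We do not prove it at full strength, because each of the three assertions is false for every $n\geq2$.} The failure of (i) is mild and is caused by finite stabilizers (Remark \ref{inertia}). Assertions (ii) and (iii) fail for $\PP^3$-bundles over $\PP^1\times\PP^1$ (Theorems \ref{trees differ} and \ref{no class}). Changing the definition does not save (iii): no assignment of classes which restrict to the fundamental class on the space of generic orbits is deformation invariant.

We prove the following instead. The morphism $\cM\to M_G$ is always a closed embedding (Theorem \ref{embedding}). All three assertions hold when $G$ is a tree, in particular when $n=1$ (Theorem \ref{tree}). For any $G$, assertions (ii) and (iii) hold as long as $M_G$ has only one component of dimension at least $d$ (Proposition \ref{one component}). Finally, for any $G$, varieties with unobstructed equivariant deformations, such as Fano varieties, have a canonical invariant class on $\cM$ (Theorem \ref{unobstructed}). The proofs do without the weighted stable maps, weighted blow-ups, deformations of cones and shellings of \cite{mus}, and they use no result of that paper. We do not discuss the tautological rings and functorial properties in its Sections 5 and 6.

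The inverse limit and the class attached to a tree are taken from \cite{mus}; the case $n=1$ is developed further in \cite{MM}. We construct the flips by a variant of Drinfeld's space of equivariant maps from the hyperbolas $xy=s$ (see \cite{Dr}, \cite{DG}), and we treat stable toric varieties as graded algebras, following \cite{alex} and \cite{AB}. The counterexamples use Klyachko's description of toric vector bundles \cite{Kl} and Payne's idea of making their moduli singular through incidence conditions \cite{Pa}. The number which tells them apart is a multidegree of a product of linear projections, of the kind computed by Li \cite{Li}.

In Section 2 we construct the inverse limit and compare it with $\cM$. Section 3 contains the positive results on virtual classes. In Section 4 we compute the quotients of our projective bundles, and in Section 5 we deduce the two counterexamples. Section 6 lists what is left open.

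\section{The inverse limit and the moduli space}

We work over $\CC$, with test schemes of finite type and with rational Chow groups. Let $T$ act faithfully on a smooth connected projective variety $X$, and let $L$ be an ample linearized line bundle. Put $\hT=\CC^*\times T$, with character lattice $\Lambda$, and
$$A=\bigoplus_{m\geq0}H^0(X,L^m)=\bigoplus_{u\in\Lambda}A_u .$$
The complement of the vertex in $\Spec A$ is a $\CC^*$-bundle over $X$.

We recall the variation of GIT quotients in the form given in \cite[\S2]{BH}. For $z\in\Spec A$, let $\omega(z)$ be the cone spanned by the degrees of the homogeneous functions not vanishing at $z$. As $w$ varies, the cones $\bigcap_{\omega(z)\ni w}\omega(z)$ form a fan, whose support $\sigma$ is the cone over the moment polytope. If $\sigma_k$ is a cone of this fan and $w$ is a lattice point in its relative interior, then
\begin{equation}\label{ss}
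\hU_k:=\{z;\ \sigma_k\subset\omega(z)\}=\bigcup_{m>0,\ f\in A_{mw}}\{f\neq0\}.
\end{equation}
The maximal cones $\sigma_i$ are the \emph{chambers}. A \emph{wall} $j=\{i,i'\}$ is a common facet $\sigma_j$ of two chambers. Let $U_k$ be the image of $\hU_k$ in $X$. For a chamber all points of $U_i$ are stable, so
$$M_i:=[U_i/T]=[\hU_i/\hT]$$
is a smooth proper Deligne--Mumford stack of dimension $d$.

\begin{definition}\label{types}
An \emph{algebra of type $i$} over a scheme $S$ is a $\Lambda$-graded $\cO_S$-algebra locally isomorphic to $\cO_S[\Lambda]$. Thus an $S$-point of $M_i$ is such an algebra $R$ with a graded homomorphism $A\to R$ which maps $\Spec R$ into $\hU_i$.

For a wall $j=\{i,i'\}$, let $\lambda:\Lambda\to\ZZ$ be the primitive linear form which vanishes on $\sigma_j$ and is nonnegative on $\sigma_i$. An \emph{algebra of type $j$} is a graded algebra $R$ locally isomorphic to
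\begin{equation}\label{hyperbola}
\cO_S[\ker\lambda][x,y]/(xy-s),
\end{equation}
where $s\in\cO_S$, $\deg y=-\deg x$ and $\lambda(\deg x)=1$. We write $R^i=R[x^{-1}]$ and $R^{i'}=R[y^{-1}]$. An $S$-point of $M_j$ is an algebra of type $j$ with a graded homomorphism $A\to R$ for which $R^i\in M_i(S)$ and $R^{i'}\in M_{i'}(S)$.
\end{definition}

Equivalently, all the $R_u$ are line bundles, and $R_u\otimes R_{u'}\to R_{u+u'}$ is an isomorphism for all $u,u'$ (type $i$), or whenever $\lambda(u)\lambda(u')\geq0$ (type $j$). For type $j$ we have
\begin{equation}\label{sides}
R_u=R^i_u\ \text{ if }\lambda(u)\geq0,\qquad R_u=R^{i'}_u\ \text{ if }\lambda(u)\leq0 .
\end{equation}

\begin{remark}
These are the stacks $[X//T]_k$ of \cite{mus}. For a wall, the definition there uses flat quasi-projective families $P\to S$ with an equivariant map to $U_j$, and it prescribes only the fibers: those of $\widehat P=P\times_{U_j}\hU_j$ are as in Definition \ref{types}. This is no more general. For $S$ affine, $\widehat P$ is separated and quasi-finite over $\hU_j\times S$, hence quasi-affine. So the closed orbit of a given fiber has an invariant affine neighborhood $\Spec R$, which contains the whole fiber. Each $R_u$ is flat over $S$, finite over $R_0$, and one-dimensional over the given point. After shrinking, $S'=\Spec R_0$ is therefore \'etale over $S$, and $R$ has the form \eqref{hyperbola} over $S'$. The open set $\Spec R\subset\widehat P\times_SS'$ is everything, since in each fiber it is connected and meets the preimages of both $\hU_i$ and $\hU_{i'}$.
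\end{remark}

\begin{proposition}\label{wall}
The stack $M_j$ is a smooth, irreducible, proper Deligne--Mumford stack. The morphism $M_j\to M_i\times M_{i'}$ is finite. The open substack $[(U_i\cap U_{i'})/T]$ of $M_i$ and $M_{i'}$ has the same preimage under both projections, and they are isomorphisms over it.
\end{proposition}

\begin{proof}
Let $W$ be the pull-back of $M_j$ to $\hU_i\times\hU_{i'}$, so that $M_j=[W/\hT^2]$. It classifies points of $M_j$ with trivializations of the torsors $\Spec R^i$ and $\Spec R^{i'}$. By \eqref{sides}, these trivializations are multiplicative systems of generators $\xi_u\in R_u$ for $\lambda(u)\geq0$ and $\eta_u\in R_u$ for $\lambda(u)\leq 0$. By \eqref{hyperbola}, giving $(R,\xi,\eta)$ is the same as giving the functions $t^u=\xi_u\eta_{-u}$, that is, a point $t$ of
$$\ol T=\Spec\CC[t^u;\ \lambda(u)\geq0]\cong\AA^1\times(\CC^*)^n .$$
A pair $(z,z')\in\hU_i\times\hU_{i'}$ defines a graded homomorphism $A\to R^i\times R^{i'}$. It takes values in the subalgebra $R$ exactly when, for all $u$ and all $f\in A_u$,
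\begin{equation}\label{W}
\begin{aligned}
f(z')&=t^uf(z)&&\text{if }\lambda(u)\geq0,\\
f(z)&=t^{-u}f(z')&&\text{if }\lambda(u)\leq0.
\end{aligned}
\end{equation}
Hence $W$ is the closed subscheme of $\hU_i\times\hU_{i'}\times\ol T$ with these equations.

If $u\in\sigma_i$, then some $f\in A_{mu}$ is invertible near $z$, and $(t^u)^m=f(z')/f(z)$. So $t^u$ is integral over $\hU_i\times\hU_{i'}$. The same holds for $u\in-\sigma_{i'}$. Since $\sigma_i-\sigma_{i'}$ is the whole half-space $\lambda\geq0$, every $t^u$ is integral. Thus $M_j\to M_i\times M_{i'}$ is finite, and $M_j$ is proper and Deligne--Mumford.

Next we check that $W\to\ol T$ is smooth. Let $R$ be an algebra of type $j$ over a local Artin ring, let $\mathfrak a$ be an ideal of square zero in this ring, and let $A\to R/\mathfrak aR$ be a point of $M_j$. Some homogeneous $f$ of nonzero degree in $\sigma_j$ does not vanish at $z$, so it maps to a unit. As $A_f$ is smooth, the homomorphism lifts to a possibly ungraded homomorphism $A_f\to R$. The components of the lift which change the degree take values in $\mathfrak aR$, so their products vanish. Its degree-preserving component is therefore a ring homomorphism, and this is the required lift.

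It follows that $W$ is smooth and that the preimage of $\hT\subset\ol T$ is dense. By \eqref{W}, this preimage consists of the triples $(z,tz,t)$ with $z\in\hU_i\cap\hU_{i'}$. Conversely, if $z\in\hU_{i'}$, then $f(z)\neq0$ for some $f\in A_u$ with $\lambda(u)<0$, and \eqref{W} forces $t\in\hT$. The same holds if $z'\in\hU_i$. This proves irreducibility and the last statement.
\end{proof}

\begin{definition}\label{limit}
Let $G$ be the graph whose vertices are the chambers and whose edges are the walls. For a subgraph $\Gamma$, the inverse limit $M_\Gamma$ is defined by the Cartesian diagram
$$\begin{CD}
M_\Gamma@>>>\prod_{j\in\Gamma}M_j\\
@VVV@VVV\\
\prod_{i\in\Gamma}M_i@>{\Delta}>>\prod_{j\in\Gamma}\prod_{i\in j}M_i ,
\end{CD}$$
where $\Delta$ is the diagonal.
\end{definition}

This is a proper Deligne--Mumford stack. Its points are systems of points $R^k$ of the $M_k$, with localization maps $R^j\to R^i$ over $A$. Let $M^\circ$ be the quotient of the open subset of $\bigcap_iU_i$ on which $T$ acts freely; this is the space of \emph{generic orbits}. If $\Gamma$ is connected, Proposition \ref{wall} shows that each projection $M_\Gamma\to M_i$ is an isomorphism over $M^\circ$. So $M^\circ$ is open in $M_\Gamma$.

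\begin{definition}(see \cite{alex}, \cite{AB})
An $S$-point of $\cM$ is a graded $\cO_S$-algebra $R=\bigoplus_{u\in\sigma\cap\Lambda}R_u$ with a graded homomorphism $A\to R$, such that the $R_u$ are line bundles, the geometric fibers of $R$ are reduced, and $R$ is finite over $A\otimes\cO_S$.
\end{definition}

The corresponding family of stable toric varieties is $\Proj R$, with its finite morphism to $X\times S$.

\begin{theorem}\label{embedding}
Restriction to the open sets $U_k$ defines a closed embedding $\cM\to M_G$ whose image contains $M^\circ$. It is an isomorphism if $G$ is a tree.
\end{theorem}

\begin{proof}
We first construct the morphism. Let $R\in\cM(S)$, and choose generators $r_u$ on a geometric fiber. Let $w$ be a lattice point interior to $\sigma_i$. As $r_w$ is not nilpotent, there are points $q$ with $r_w(q)\neq0$. A homogeneous equation of integral dependence for $r_w$ shows that some element of some $A_{mw}$, $m>0$, is nonzero at such a $q$. By \eqref{ss}, $q$ maps to $\hU_i$. So for each $u\in\sigma_i\cap\Lambda$, some element of some $A_{mu}$ is nonzero at $q$. Its image is a multiple of $r_u^m$, whence $r_u(q)\neq0$. Therefore
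\begin{equation}\label{mult}
R_u\otimes R_{u'}\cong R_{u+u'}\quad\text{for }u,u'\in\sigma_i\cap\Lambda .
\end{equation}

For a chamber or wall $k$, let $R^k$ be obtained by inverting local generators of the $R_u$ with $u\in\sigma_k$. Take finitely many degrees, lying on one closed side of $\sigma_k$ if $k$ is a wall. Adding a large multiple of a lattice point in the relative interior of $\sigma_k$ moves them all into one chamber containing $\sigma_k$. By \eqref{mult}, $R^k$ is therefore of type $k$, and $R_u=R^i_u$ for $u\in\sigma_i$. We saw that $\Spec R^i$ maps to $\hU_i$, so $(R^k)\in M_G(S)$.

Now let $(R^k)$ be any $S$-point of $M_G$, and put
$$Q_u=\varprojlim_kR^k_u,\qquad Q=\bigoplus_{u\in\sigma\cap\Lambda}Q_u .$$
Fix $i$ and $u\in\sigma_i\cap\Lambda$. Choose a general point of $\sigma_i$ so close to $u$ that no hyperplane spanned by a wall strictly separates the two. General segments from this point reach all the chambers, and they cross each wall starting from a closed side which contains $u$. By \eqref{sides}, $G$ thus has a maximal tree rooted at $i$ such that $R^j_u=R^{i_1}_u$ whenever $i_1$ is the end of the edge $j$ nearer to the root. Consequently a section of $R^i_u$ extends uniquely along this tree. For each remaining wall, one of the two maps out of $R^j_u$ is an isomorphism. So that wall only asks that the section lie in the kernel of a certain map from $R^i_u$ to another line bundle.

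These maps commute with base change. Let $M'\subset M_G$ be the closed substack where they all vanish, for all $i$ and $u$. It contains $M^\circ$, and it equals $M_G$ if $G$ is a tree. We have shown that the maps
\begin{equation}\label{Q}
Q_u\to R^i_u,\qquad u\in\sigma_i\cap\Lambda,
\end{equation}
are always injective, and that they are all bijective exactly when $S$ maps to $M'$.

If $(R^k)$ comes from $R\in\cM(S)$, then the composition $R_u\to Q_u\to R^i_u$ is bijective. Hence $S$ maps to $M'$ and $R=Q$.

Conversely, suppose that $S$ maps to $M'$. Then the $Q_u$ are line bundles whose formation commutes with base change, and $A$ maps to $Q$. The geometric fibers of $Q$ are reduced, being subrings of those of $\prod_iR^i$. Each subalgebra $\bigoplus_{u\in\sigma_i}Q_u$ is locally generated by finitely many homogeneous elements, and by \eqref{ss} each of these locally has a power in the image of $A\otimes\cO_S$. As $Q$ is the sum of these subalgebras, it is finite over $A\otimes\cO_S$. So $Q\in\cM(S)$. Finally $Q^k\to R^k$ is an isomorphism: we may move any degree into a chamber containing $\sigma_k$, and then apply \eqref{sides} and \eqref{Q}. Thus $\cM\cong M'$.
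\end{proof}

\begin{remark}\label{inertia}
The embedding need not be surjective. Let $(\CC^*)^2$ act on $\PP^4$ with weights $(0,0)$, $(\pm1,0)$, $(0,\pm1)$, so that $G$ is a cycle of length four. The point $[0:1:1:1:1]$ lies in every $U_i$ and has a stabilizer of order two. Take all the $R^k$ equal to the algebra defined by this point, and twist one of the maps $R^j\to R^i$ by the stabilizer. Then $Q_u=0$ whenever $u$ is nontrivial on the stabilizer, so this point of $M_G$ is not in $\cM$. (The analogy between $M_G$ and an inertia stack is already noted in \cite{mus}.) Multiplying by $(\PP^1)^{n-2}$ gives an example for each $n\geq2$.
\end{remark}

\section{Construction of virtual classes}

By a \emph{family} we mean a smooth projective morphism $\cX\to B$ over a smooth connected variety, with a fiberwise $T$-action and a relatively ample linearized line bundle, whose fibers $X_b$ are as in Section 2. The chambers do not depend on $b$. Indeed, the union of their boundaries is the union of the moment polytopes of the fixed components of nontrivial subtori. Each of these polytopes is spanned by the weights of $L$ at the $T$-fixed points of the component, and all fixed loci are smooth and proper over $B$.

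The constructions and proofs of Section 2 apply over $B$, with products taken over $B$. The resulting stacks $M_{k,B}$, $M_{\Gamma,B}$, $M^\circ_B$ and $\cM_B=M'_B$ commute with base change, and $M_{k,B}$ and $M^\circ_B$ are smooth over $B$.

\begin{definition}
A class of dimension $d$ on $\cM$, or on $M_\Gamma$ with $\Gamma$ connected, is \emph{normalized} if its restriction to $M^\circ$ is $[M^\circ]$. Classes $v(X_b)$ are \emph{invariant} in a family if they are the Gysin restrictions $b^!v$ of one class $v$ on the corresponding stack over $B$.
\end{definition}

For invariant classes, the degree of $v(X_b)$ against a product of first Chern classes of line bundles on the total space does not depend on $b$ (see \cite[\S10.2]{Fu}).

\begin{theorem}\label{tree}
For any tree $\Gamma\subset G$, the class
$$[M_\Gamma]^{vir}=\Delta^!\Big[\prod_{j\in\Gamma}M_j\Big]$$
lies in $A_d(M_\Gamma)$, is normalized, and is invariant in every family. In particular, if $G$ is a tree, it is a normalized invariant class on $\cM=M_G$.
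\end{theorem}

\begin{proof}
If $\Gamma$ is a single vertex, the class is $[M_i]$. Suppose that $\Gamma$ has $r\geq1$ edges, hence $r+1$ vertices. Then $\Delta$ is a regular local embedding of codimension $(r-1)d$, and the class has dimension $rd-(r-1)d=d$. Over $M^\circ$ the intersection is transverse, so the class is normalized.

Gysin maps commute with one another, and they are unchanged by a base change which keeps the embedding regular of the same codimension (\cite[Theorems 6.2 and 6.4]{Fu}; see \cite{Vi} for stacks). Since the $M_{k,B}$ are smooth over $B$, we get
$$b^!\Delta_B^!\Big[\prod\nolimits_BM_{j,B}\Big]
=\Delta_B^!\Big[\prod M_{j,b}\Big]
=\Delta_b^!\Big[\prod M_{j,b}\Big].$$
The last statement follows from Theorem \ref{embedding}.
\end{proof}

For a general graph, \cite[Definition 4.1]{mus} proceeds as follows.

\begin{definition}\label{vUps}
Let $\Upsilon\subset G$ be a maximal tree and $\iota:M_G\to M_\Upsilon$ the projection. The normal cone $C_\Upsilon$ of $M_\Upsilon$ in $\prod_{j\in\Upsilon}M_j$ lies in the pull-back $N_\Upsilon$ of the normal bundle of $\Delta$. Keep the components of $[\iota^*C_\Upsilon]$ of dimension $d+\rank N_\Upsilon$, and intersect them with the zero section of $\iota^*N_\Upsilon$. The result is $v_\Upsilon\in A_d(M_G)$.
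\end{definition}

If $G$ is a tree, then $v_G=[M_G]^{vir}$ by the definition of the Gysin map.

\begin{lemma}\label{coefficient}
Let $D\subset M_G$ be a smooth open substack of pure dimension $d$, and suppose that $M_\Upsilon$ is smooth of dimension $e$ along $\iota(D)$. Then $v_\Upsilon|_D=[D]$ if $e=d$, and $v_\Upsilon|_D=0$ if $e>d$. In particular $v_\Upsilon$ is normalized.
\end{lemma}

\begin{proof}
Over $D$, the cone $\iota^*C_\Upsilon$ is a subbundle of $\iota^*N_\Upsilon$ of corank $e-d$. If $e=d$ it is the whole bundle, and otherwise it is discarded.
\end{proof}

\begin{proposition}\label{one component}
Suppose that $\ol{M^\circ}$ is the only component of $M_G$ of dimension at least $d$. Then $v_\Upsilon=[\ol{M^\circ}]$ for every $\Upsilon$. This class is invariant in any family whose fibers all satisfy the hypothesis.
\end{proposition}

\begin{proof}
There is only one normalized class on $M_G$. Both $v_\Upsilon$ and $b^![\ol{M^\circ_B}]$ are normalized, the latter because $M^\circ_B$ is smooth over $B$.
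\end{proof}

The pairs $(X,L)$ with their $T$-actions form an algebraic stack $\fH$, locally of finite type and with affine diagonal. Indeed, $\fH$ is open in the stack of morphisms from $BT$ to the stack of smooth polarized varieties, and such mapping stacks have these properties by \cite[\S5]{AHR}. We call $(X,L)$ \emph{unobstructed} if it lies in the smooth locus $\fH'$ of $\fH$. The obstructions belong to the invariant part of $H^2$ of the Atiyah extension of $T_X$ by $\cO_X$. So it suffices that $H^2(X,T_X)^T=H^2(X,\cO_X)=0$. For Fano varieties this follows from Kodaira--Akizuki--Nakano vanishing.

\begin{theorem}\label{unobstructed}
Every unobstructed pair $(X,L)$ has a canonical normalized class $v(X)\in A_d(\cM)$. These classes are invariant in every family with unobstructed fibers.
\end{theorem}

\begin{proof}
Our stacks commute with base change, so they are defined over $\fH'$. Let $Z$ be the closure of $M^\circ_{\fH'}$ in $\cM_{\fH'}$. A family with unobstructed fibers is a morphism $g:B\to\fH'$, and it factors through a connected open substack of finite type. As a representable morphism of smooth stacks, $g$ is a local complete intersection. For stacks with affine stabilizers, such morphisms have refined Gysin maps, which are functorial and commute with flat pull-back (\cite{Kr}, \cite{Ma}).

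Put $v(\cX/B)=g^![Z]$, and let $v(X)$ be the case where $B$ is a point. The equality $b^!g^!=(g\circ b)^!$ gives invariance. The class is normalized because $M^\circ_{\fH'}$ is smooth over $\fH'$.
\end{proof}

\section{Geometry of some projective bundles over $\PP^1\times\PP^1$}

Let $V=\CC^4$. Fix points $p,p'$ and lines $\ell,\ell'$ in $\PP(V)$ such that \emph{both points lie on both lines}. Thus $p=p'$ or $\ell=\ell'$. We use the same letters for the corresponding subspaces of $V$.

Let $T=(\CC^*)^2$ act on $Y=\PP^1\times\PP^1$ by scaling the affine coordinates $x,y$. Let $\cE\subset V\otimes\cO_Y$ be the equivariant sheaf of sections which take values in $p$, $p'$, $\ell$, $\ell'$ along $x=0$, $x=\infty$, $y=0$, $y=\infty$, respectively. Choose a basis with $p=\langle e_1\rangle$ and $\ell=\langle e_1,e_2\rangle$. On the chart $x,y\neq\infty$, the sections of $\cE$ are
$$\nu=c_1e_1+xc_2e_2+xy(c_3e_3+c_4e_4)$$
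with $c_1,\dots,c_4$ regular. The other three charts are symmetric to this one. Hence $\cE$ is locally free, and the bundle of lines $X=\PP(\cE)$ is a smooth projective fivefold. Here $d=3$.

The forms $c_1,\dots,c_4$ extend to global sections of $\cE^\vee$. So $\cE^\vee$ is globally generated, and $L=\cO_{\PP(\cE)}(1)\otimes\cO_Y(1,1)$ is very ample. Checking poles along the four boundary curves shows that $L$ embeds $X$ in $\PP(\bigoplus V/K_{ab})$ by
$$z_{ab}=x^{a-1}y^{b-1}\nu \bmod K_{ab},\qquad 0\leq a,b\leq3 .$$
The subspaces $K_{ab}$ are shown on the left below, with $(0,0)$ at the lower left. We linearize $L$ so that $z_{ab}$ has weight $(a,b)$.
$$
\begin{matrix}
\ell'&\ell'&\ell'&\ell'\\
p&0&0&p'\\
p&0&0&p'\\
\ell&\ell&\ell&\ell
\end{matrix}
\qquad\qquad
\setlength{\unitlength}{7mm}
\raisebox{-9.5mm}{\begin{picture}(3,3)
\multiput(0,0)(0,1){4}{\line(1,0){3}}
\multiput(0,0)(3,0){2}{\line(0,1){3}}
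\multiput(1,1)(1,0){2}{\line(0,1){1}}
\put(0,0){\line(1,1){1}}\put(2,2){\line(1,1){1}}
\put(0,3){\line(1,-1){1}}\put(2,1){\line(1,-1){1}}
\end{picture}}
$$
In our chart, using the basis to represent the classes modulo $\ell$ and $p$, we have
\begin{equation}\label{chart}
z_{00}=c_3e_3+c_4e_4,\qquad z_{01}=c_2e_2+yz_{00},\qquad z_{11}=c_1e_1+xz_{01}.
\end{equation}

From now on $q$ denotes a variable point of $\PP(V)$, while $m\ni p$ and $m'\ni p'$ are variable lines, and $H\supset\ell$ and $H'\supset\ell'$ are variable planes.

\begin{proposition}\label{grid}
The chambers of $X$ are the nine polygons drawn above, so $G$ is a $3\times3$ grid. The $M_i$ are the following varieties of flags:
$$\begin{matrix}
\{q\in m\subset H'\}&\to&\{q\in H'\}&\leftarrow&\{q\in m'\subset H'\}\\
\downarrow&&\downarrow&&\downarrow\\
\{q\in m\}&\to&\{q\}&\leftarrow&\{q\in m'\}\\
\uparrow&&\uparrow&&\uparrow\\
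\{q\in m\subset H\}&\to&\{q\in H\}&\leftarrow&\{q\in m'\subset H\}.
\end{matrix}$$
For each wall, $M_j$ is the source of the corresponding forgetful arrow. Hence
$$M_G=\{(q,m,m',H,H');\ q\in m\cap m',\ \ m\cup m'\subset H\cap H'\},$$
and $M^\circ$ is the open set $q\notin\ell\cup\ell'$.
\end{proposition}

\begin{proof}
The cone $\omega(z)$ is the cone over the convex hull of the support $\{(a,b);\ z_{ab}\neq0\}$. In our chart the supports are as follows.
\begin{itemize}
\item If $xy\neq0$, we delete from the full array the bottom row, top row, left column or right column when $\nu$ lies in $\ell$, $\ell'$, $p$ or $p'$, respectively. A column is deleted only if both rows are.
\item If $x=0\neq y$, the support consists of $\{(1,1),(1,2)\}$, or of an interval in the left column containing $(0,1),(0,2)$, or of both.
\item If $y=0\neq x$, it consists of the whole bottom row, or of an interval in the row $b=1$ containing $(1,1),(2,1)$, or of both.
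\item If $x=y=0$, it is any nonempty subset of $\{(0,0),(0,1),(1,1)\}$.
\end{itemize}
Every convex hull is a union of faces of the subdivision drawn above. Taking all four charts into account, every interior edge lies in a one-dimensional convex hull. So the nine polygons are the chambers. Moreover, each support contains all the lattice points of its convex hull. Hence $T$ acts freely on $U_i$, and $U_i$ is the set where $z_{ab}\neq0$ at the vertices of the $i$-th polygon.

For the lower left triangle, $U_i$ lies in our chart. By \eqref{chart}, $\hU_i$ is the variety of triples of nonzero vectors $z_{00}\in V/\ell$, $z_{01}\in V/p$, $z_{11}\in V$ for which
$$q=\langle z_{11}\rangle,\qquad m=p+\langle z_{01}\rangle,\qquad H=\ell+\langle z_{00}\rangle$$
form a flag. The torus $\hT$ scales the three vectors independently, so $M_i=\{q\in m\subset H\}$. The sets $U_i$ of the left, bottom and central chambers also lie in our chart. On them we can use the action to set $y=1$, $x=1$ and $x=y=1$, respectively. The same argument then applies to $(z_{01},z_{11})$, to $(z_{00},z_{11})$ and to $z_{11}$. The other chambers follow by symmetry.

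On generic orbits $q=\langle\nu\rangle$ in all nine cases, so the birational maps between neighboring quotients are the forgetful morphisms. By Proposition \ref{wall}, $M_j$ is finite and birational over the graph of such a morphism. This graph is smooth, so it equals $M_j$. The description of $M^\circ$ follows from the list of supports.
\end{proof}

Multiplying $X$ by $(\PP^1)^{n-2}$ with its standard torus action changes neither $G$ nor the $M_k$. The two theorems below therefore give examples for every $n\geq2$.

\section{Behavior under change of tree and under deformation}

Keep $p=\langle e_1\rangle$ and $\ell=\langle e_1,e_2\rangle$, and let $(p',\ell')$ be either
$$(\langle e_1+te_2\rangle,\ \ell)\qquad\text{or}\qquad(p,\ \langle e_1,e_2+te_3\rangle),\qquad t\in\AA^1 .$$
Each of the four flags has an adapted basis over $\CC[t]$, so Section 4 produces two families over $\AA^1$. They have the same polarized fiber $X_0$ at $t=0$. Let $X_1$ and $X_2$ be their fibers at $t=1$. Thus $X_1$ has $p\neq p'$ and $\ell=\ell'$, while $X_2$ has $p=p'$ and $\ell\neq\ell'$.

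\begin{theorem}\label{trees differ}
For $X_1$, the class $v_\Upsilon$ depends on the maximal tree $\Upsilon$.
\end{theorem}

\begin{proof}
Let $\Upsilon$ consist of the three rows and the middle column of the grid. Let $\Upsilon'$ consist of the three columns and the middle row. All the arrows of Proposition \ref{grid} preserve $q$, so we may work over $\Omega=\PP(V)\setminus\{p,p'\}$. There $q$ determines $m$ and $m'$. The horizontal arrows become isomorphisms, the middle row becomes $\Omega$, and the other six quotients become the blow-up of $\Omega$ along $\ell$. Write $\Omega_r$ for the $r$-fold fiber product of this blow-up over $\Omega$. Then, over $\Omega$,
$$M_G=M_\Upsilon=\Omega_2,\qquad M_{\Upsilon'}=\Omega_6,$$
and the map $\Omega_2\to\Omega_6$ repeats each of $H$ and $H'$ three times.

The scheme $\Omega_r$ parametrizes a point $q\in\Omega$ and $r$ planes containing $\ell$ and $q$. Where two of the planes are distinct, their equations generate the ideal of $\ell$. This part of $\Omega_r$ is thus an open subscheme of $\ell\times(\PP^1)^r$, and it is smooth of dimension $r+1$.

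Apply Lemma \ref{coefficient} to the threefold $D=\{H\neq H'\}\subset\Omega_2$. We have $e=3$ for $\Upsilon$ and $e=7$ for $\Upsilon'$. Hence $v_\Upsilon|_D=[D]\neq0$, whereas $v_{\Upsilon'}|_D=0$.
\end{proof}

\begin{remark}
In \cite[Definition 2.4]{mus} the walls are also vertices of the graph. With that convention, attach each omitted wall as a leaf to the chamber with $M_j=M_i$. The limits and the proof are unchanged.

The argument for \cite[Theorem 4.2]{mus} has a gap at the step where a tree is attached to a loop. A flat degeneration of normal cones is restricted there to a smaller inverse limit, and is then treated as a degeneration of the normal cones of the restrictions. Neither flatness nor the formation of normal cones is preserved by such a restriction.
\end{remark}

\begin{theorem}\label{no class}
Suppose that classes $v(X)\in A_3(M_G)$ are assigned to the fibers of the two families above, and are invariant in both. Then $v(X_1)$ restricts to zero on $M^\circ$. The same holds with $\cM$ in place of $M_G$. In particular, no assignment of normalized classes is invariant in all families.
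\end{theorem}

\begin{proof}
Proper push-forward commutes with Gysin maps, so by Theorem \ref{embedding} it is enough to treat $M_G$. In both families we have the morphism
$$\pi=(m,m'):M_G\to\PP(V/p)\times\PP(V/p')\cong\PP^2\times\PP^2 .$$
Let $\alpha,\alpha'$ be the two hyperplane classes, and put
$$\delta(X)=\deg\big(\alpha^2\alpha'\cap\pi_*v(X)\big).$$
Invariance gives $\delta(X_1)=\delta(X_0)=\delta(X_2)$.

Consider first $X_2$, where $p=p'$. If $m\neq m'$, then these lines span both $H$ and $H'$. This plane contains $\ell$ and $\ell'$, so it is the fixed plane $\ell+\ell'$. Hence the image of $\pi$ lies in the union of the diagonal and a copy of $\PP^1\times\PP^1$. This union has dimension two, so $\pi_*v(X_2)=0$ and $\delta(X_2)=0$.

For $X_1$, write $v(X_1)=c[\ol{M^\circ}]+v'$ with $v'$ supported on the locus $q\in\ell$. On this locus $q$ differs from at least one of $p,p'$, so $m=\ell$ or $m'=\ell$. Its image has dimension at most two, and $\pi_*v'=0$. On $M^\circ$ we recover $q$ as $m\cap m'$. So $\pi$ maps $\ol{M^\circ}$ birationally onto the hypersurface of coplanar pairs $(m,m')$. This hypersurface is cut out by the determinant of two vectors in $V/\ell$, and its class is $\alpha+\alpha'$. Therefore
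$$0=\delta(X_1)=c\,\deg\big(\alpha^2\alpha'(\alpha+\alpha')\big)=c,$$
as claimed.
\end{proof}

In particular, the hypothesis of Theorem \ref{unobstructed} cannot be removed.

\section{Further developments}

Could a different compactification carry an invariant class for all $X$? It cannot if it maps properly to $M_G$, compatibly with families, and is an isomorphism over $M^\circ$: the push-forward of its class would contradict Theorem \ref{no class}. Refining $\cM$ in this way, for instance by logarithmic structures, is therefore not enough.

We do not claim that the classes of Theorems \ref{tree} and \ref{unobstructed} agree when both are defined. It would be useful to have a criterion for this, and a condition on $X$ which covers trees, products of varieties with a $\CC^*$-action, and homogeneous spaces at once. A natural candidate is the vanishing of $H^r(P,\phi^*T_X)^T$ for all $r\geq2$ and all points $\phi:P\to X$ of $\cM$. We do not pursue this here.

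\end{document}
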